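# Oscillatory instability in the parametrically driven, damped nonlinear Schrödinger equation: the complete stability chart of the soliton

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the linear stability of the parametrically driven, damped nonlinear Schrödinger soliton for all driving strengths and damping coefficients. The eigenvalue problem is reduced, without approximation, to a scalar continued fraction. We prove that for each damping $\gamma<\gamma_*$ there is exactly one instability threshold, above which the soliton never restabilises. For $\gamma\ge\gamma_*$ the soliton is stable as long as its background is. The critical damping satisfies $0.367<\gamma_*<0.388$, which corrects the value $0.356$ quoted in the literature. We also show that a third internal mode, predicted earlier, does not exist.

## 1 Introduction

Faraday waves in a narrow channel, easy-plane ferromagnets in a microwave field and optical pulses under phase-sensitive amplification share the amplitude equation
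$$
i\psi_t+\psi_{xx}+2|\psi|^2\psi-\psi=h\psi^*-i\gamma\psi,\qquad h>\gamma\ge0. \tag{1}
$$
Of its two stationary solitons, only
$$
\psi_+=Ae^{-i\theta}\operatorname{sech}Ax,\qquad A^2=1+H,\quad H=\sqrt{h^2-\gamma^2},\quad \sin2\theta=\gamma/h,
$$
can be stable [1]. For $H>1$ the zero background is itself unstable, so we take $0<H<1$. By stability we mean the absence of spectrum in the open right half-plane.

The stability chart of $\psi_+$ was computed numerically in [1] and revisited in [2–4]. As $h$ grows, two internal modes collide and the soliton acquires an oscillatory instability [1,5]. According to [2], the instability is absent for $\gamma>0.356$.

Shchesnovich and Barashenkov [6] explained the collision graphically and predicted a third discrete mode. They also derived a four-dimensional system for the soliton and its longest radiation waves. In that system the soliton regains stability at larger $h$, whereas the numerical chart of (1) shows no such effect. This was one of their main grounds for concluding that long waves do not account for the soliton's dynamics.

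The closest rigorous result is due to Hu and Shen [7], who treat a range of power nonlinearities. They characterise the first threshold $H_0$ of the undamped soliton, and prove stability for $H\le H_0$ and instability *immediately* above it. They also follow the threshold to *sufficiently small* $\gamma$. These results do not exclude restabilisation.

In the present work we obtain the following global results.

**A.** *For $H\le H_0$ the reduced eigenvalue problem (2) below has real spectrum, with at most two nonzero isolated eigenvalues. For every $H\in(H_0,1)$ it has one simple complex-conjugate pair and no other nonzero isolated eigenvalue. Thus the undamped soliton is unstable for all $H_0<h<1$, and there is never a third mode.*

**B.** *The even eigenvalues obey an exact characteristic equation, the continued fraction (7).*

**C.** *There is a number $\gamma_*\in(0.367,0.388)$ with the following properties. If $0\le\gamma<\gamma_*$, there is a single threshold $h_c(\gamma)<\sqrt{1+\gamma^2}$, and $\psi_+$ is stable if and only if $h\le h_c(\gamma)$. The function $h_c$ is strictly increasing. For $\gamma>0$, one simple pair of eigenvalues crosses the imaginary axis at $h_c$, with nonzero speed. If $\gamma\ge\gamma_*$, then $\psi_+$ is stable for all $0<H<1$.*

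Sections 2, 3 and 4 prove A, B and C, respectively, and section 5 draws conclusions. The proof of C includes a finite list of explicit inequalities. The arithmetic was done by hand, and the data needed to repeat it are given in the Appendix.

## 2 Spectrum of the linearised equation

### 2.1 Reduction to one parameter

Let $\xi=Ax$, $Q=\operatorname{sech}\xi$, $M=1-\partial_\xi^2$ and
$$
L_0=M-2Q^2,\qquad L_1=M-6Q^2,\qquad \varepsilon=\frac{2H}{1+H}\in(0,1).
$$
As in [1], perturbations proportional to $e^{\lambda A^2t}$ are governed by
$$
(L_0-\varepsilon)L_1u=\mu u,\qquad \mu=-\lambda(\lambda+2\Gamma),\qquad \Gamma=\tfrac12\gamma(2-\varepsilon). \tag{2}
$$
The essential spectrum is $\mu\ge1-\varepsilon$, and the rest of the spectrum consists of isolated eigenvalues. Real $\mu\ge0$ cause no instability. A non-real $\mu$ with positive real part causes instability exactly when
$$
\gamma<\gamma_c(\varepsilon)\equiv\frac{|\operatorname{Im}\mu|}{(2-\varepsilon)\sqrt{\operatorname{Re}\mu}}. \tag{3}
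$$

Both $L_0$ and $L_1$ have continuous spectrum $[1,\infty)$. The only eigenvalue of $L_0$ is $0$, with eigenfunction $Q$. Those of $L_1$ are $-3$ and $0$, with eigenfunctions $Q^2$ and $Q'$.

On odd functions, $L_0-\varepsilon\ge1-\varepsilon$, and $L_1\ge1$ on the orthogonal complement of $Q'$. By the minimax principle, the odd spectrum lies in $\{0\}\cup[1-\varepsilon,\infty)$. From now on we consider even functions.

### 2.2 Real eigenvalues

The operator $K=L_1^{-1}$ is bounded and has one negative direction. For $v=L_1u$, equation (2) becomes
$$(L_0-\mu K)v=\varepsilon v.$$
Following [7], let $e(\mu)$ be the bottom of the spectrum of $L_0-\mu K$. This function is concave, with $e(0)=0$ and $e(\mu)\le1-\mu$ for $\mu\ge0$. From $L_1(\xi Q)'=-2Q$ we get $e'(0)=1/4$. The maximum $\varepsilon_c$ of $e$ is attained at a single point $\mu_c$ [7, Theorem 2.8], and $H_0=\varepsilon_c/(2-\varepsilon_c)$.

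To exclude other branches we need two inequalities:
$$
K\ge0\ \text{ on }Q^\perp,\qquad L_0\ge K. \tag{4}
$$
The first holds because $Q^\perp$ is the $K$-orthogonal complement of $L_1Q$, and $\langle L_1Q,KL_1Q\rangle=\langle Q,L_1Q\rangle<0$.

For the second, let $D=\partial_\xi+\tanh\xi$ and $W=\partial_\xi^2-2\tanh\xi\,\partial_\xi+1$. Acting on exponentials, one checks the intertwining relations (cf. [8])
$$
L_1D^{*2}=WM,\qquad L_0W=D^{*2}M,\qquad D^2W=M^2.
$$
The range of $D^*$ is $Q^\perp$, and $\langle(\xi Q)',Q\rangle=1$. Hence every even $u$ can be written as $a(\xi Q)'+D^{*2}f$. For $v=L_1u$ we then have
$$
\langle v,L_0v\rangle=\langle f,M^5f\rangle\ \ge\ \langle f,M^3f\rangle-2|a|^2=\langle v,Kv\rangle .
$$

On $Q^\perp$, the inequalities (4) give $L_0-\mu K\ge1$ for $\mu\le0$, and $L_0-\mu K\ge(1-\mu)L_0\ge1-\mu$ for $0\le\mu<1$. So $L_0-\mu K$ has at most one eigenvalue below $\min(1,1-\mu)$.

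It follows that *the even eigenvalues $\mu<1-\varepsilon$ of (2) are the roots of $e(\mu)=\varepsilon$ in that range.* They are positive, there are at most two of them, and there are none for $\varepsilon>\varepsilon_c$.

### 2.3 Complex eigenvalues

An eigenvector with non-real $\mu$ satisfies $\langle v,Kv\rangle=\langle v,(L_0-\varepsilon)v\rangle=0$. For $\varepsilon\le\varepsilon_c$ this is impossible. Indeed, $v$ would lie in the kernel of the nonnegative operator $L_0-\varepsilon-\mu_cK$, which forces $\mu=\mu_c$.

Next we exclude even eigenvalues $\mu\ge1-\varepsilon$. (For $\varepsilon=0$, see [9].) For such $\mu$ the system $L_1u=v$, $(L_0-\varepsilon)v=\mu u$ has only one solution, up to a factor, that decays as $\xi\to+\infty$. Its decay rate $\kappa$ exceeds $1$. Writing it as $\sum_j(u_j,v_j)Q^{s}$ with $s=\kappa+2j$, we find
$$
\begin{pmatrix}s^2-1&1\\ \mu&s^2-1+\varepsilon\end{pmatrix}\begin{pmatrix}u_j\\v_j\end{pmatrix}=\begin{pmatrix}(s+1)(s-4)\,u_{j-1}\\ s(s-3)\,v_{j-1}\end{pmatrix}.
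$$
For $j\ge1$ the matrix is invertible and the right-hand side is nonzero. (The only doubtful case is $s=4$, where $\kappa=2$ and $v_0=-3u_0\ne0$.) For large $s$ the transfer matrix is $(1-3/s)I+O(s^{-2})$, so $j^{3/2}(u_j,v_j)$ has a nonzero limit. We also have the Abelian relation
$$
\tanh\xi\sum_{j\ge1}j^{-1/2}Q^{2j}\to\sqrt\pi\qquad(\xi\to0+). \tag{5}
$$
Differentiating the series therefore gives $(u',v')\neq0$ at $\xi=0$. The solution is not even.

Now let $\varepsilon>\varepsilon_c$. We use the Pontryagin-space setting of [10]. The even part of $H^1$, with the form $\langle u,L_1u\rangle$, has one negative square. The operator $K(L_0-\varepsilon)^{-1}$ is bounded, injective and symmetric in this form. By Pontryagin's theorem [11], such an operator has a one-dimensional nonpositive invariant subspace. Hence (2) has an even eigenvalue, and we have shown that it cannot be real.

The root vectors belonging to the upper half-plane span a neutral subspace, whose dimension is at most one. The complex pair is therefore unique, simple and analytic in $\varepsilon$. This proves A.

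## 3 The characteristic equation

The spatial decay rates $\kappa_1,\kappa_2$ solve $(1-\kappa^2)(1-\varepsilon-\kappa^2)=\mu$. We take their sum $z$ as the spectral parameter, so that
$$
\zeta\equiv\kappa_1\kappa_2=\tfrac12(z^2-2+\varepsilon),\qquad \mu=1-\varepsilon-\zeta^2 .
$$
Assume that $z\ne2$ and $\operatorname{Re}\kappa_{1,2}>0$. The latter holds whenever $\operatorname{Re}z>0$ and $\operatorname{Re}\zeta>0$, because $\kappa^2-z\kappa+\zeta$ then has no imaginary root and $z$ can be deformed to the real axis.

Put $s_j=z+2j$ and
$$
\alpha(s)=\frac{(s+1)(s-2)(s+4)}{s+2},\qquad b(s)=2(s^2+2s+\varepsilon)+\frac{24\varepsilon}{(s-2)(s+4)},
$$
$$
c(s)=(s^2-2+\varepsilon)^2-4\zeta^2 .
$$
Suppose that $\tau_0,\tau_1,\dots$ satisfy
$$
\tau_j=b(s_j)-\frac{c(s_{j+1})}{\tau_{j+1}},\qquad \tau_j=s_j^2-2+\varepsilon+O(1/j), \tag{6}
$$
with $\tau_j\neq0$ for $j\ge1$. We show that *$\mu$ is an even eigenvalue if and only if*
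$$
\tau_0\equiv b(z)-\cfrac{c(z+2)}{b(z+2)-\cfrac{c(z+4)}{b(z+4)-\cdots}}=0. \tag{7}
$$
Here the tail of the fraction is the one selected by (6).

Series for the Evans function of (2) were used earlier in [12]. We obtain a scalar recurrence by first passing to the compound-matrix system [13].

Take two independent solutions $(u_i,v_i)$ that decay as $\xi\to+\infty$, and write $f\wedge g=f_1g_2-f_2g_1$. Define
$$
\Psi=u'\wedge u,\qquad \Theta=u'\wedge v-u\wedge v',\qquad \Phi=u'\wedge v'.
$$
An even eigenfunction exists exactly when $\Phi(0)=0$. Let $V_+=2-\varepsilon-8Q^2$ and $V_-=\varepsilon-4Q^2$. Differentiation gives $\Psi'=u\wedge v$, $v\wedge v'=\mu\Psi$ and
$$
\Theta'=V_-\Psi',\qquad 2\Phi=\Psi'''-V_+\Psi',\qquad 2\Phi'=V_+\Psi''-V_-\Theta-4\mu\Psi .
$$
Hence
$$
\Psi''''-2V_+\Psi''-V_+'\Psi'+V_-\Theta+4\mu\Psi=0 .
$$
If $\Psi=Q^s$, then $\Theta=\varepsilon Q^s-\frac{4s}{s+2}Q^{s+2}$, and the left-hand side equals
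$$
c(s)Q^s-\alpha(s)b(s)Q^{s+2}+\alpha(s)\alpha(s+2)Q^{s+4}.
$$

Our minors belong to $-z$, the exponent of the compound system with the smallest real part. Therefore $\Psi=\sum_{j\ge0}\Psi_jQ^{s_j}$ with $\Psi_0\ne0$. Writing $\alpha_j=\alpha(s_j)$ and $\Psi_{-1}=0$, we have
$$
c(s_{j+1})\Psi_{j+1}=\alpha_j\left[b(s_j)\Psi_j-\alpha_{j-1}\Psi_{j-1}\right].
$$
Note that $c(s_j)=16j(j+z)(j+\kappa_1)(j+\kappa_2)\ne0$ for $j\geq1$.

Let $\chi_j=\alpha_{j-1}\Psi_{j-1}-\tau_j\Psi_j$. Then (6) gives
$$
\chi_0=-\tau_0\Psi_0,\qquad \chi_{j+1}=\frac{\alpha_j\tau_{j+1}}{c(s_{j+1})}\,\chi_j .
$$
The multiplier is nonzero and equals $1-3/s_j+O(j^{-2})$. So $j^{3/2}\chi_j$ has a limit, which vanishes exactly when $\tau_0=0$. Solving the definition of $\chi_j$ for $\Psi_j$, we also get $\Psi_j=O(j^{-3/2})$. Finally,
$$
2\Phi=\tanh\xi\sum_j\left[s_j\chi_j+s_j(\tau_j-s_j^2+2-\varepsilon)\Psi_j+8\Psi_{j-1}\right]Q^{s_j}.
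$$
The last two terms in the bracket are $O(j^{-3/2})$. By (5), $\Phi(0)=0$ if and only if $\tau_0=0$. This proves B.

## 4 The Hopf curve

Write $z=x+iy$ with $y>0$, and $r=\operatorname{Re}\zeta$. Then $\mu=p-im$, where
$$
r=\tfrac12(x^2-y^2-2+\varepsilon),\qquad p=1-\varepsilon-r^2+x^2y^2,\qquad m=2rxy .
$$
Primes now denote $d/d\varepsilon$. Our aim is the inequality
$$
\Lambda\equiv m\,\frac{\gamma_c'}{\gamma_c}=m'-m\left(\frac{p'}{2p}-\frac1{2-\varepsilon}\right)>0\qquad(\varepsilon_c<\varepsilon<1). \tag{8}
$$

### 4.1 Summation of the tail

Let $\nu=\mu-3\varepsilon$, $n=3\varepsilon+\nu(1+5\varepsilon-\nu)$ and
$$
G(s)=s^2-2+\varepsilon+\frac{4\varepsilon}{s-2}+\frac{2(1-\nu)}{s+1}+\frac{2n}{3(s+1)^3}.
$$
This function nearly solves (6). Direct calculation gives $G(s-2)+G(-s)=b(s-2)$ and $G(s)G(-s)=c(s)+\rho(s)$. Here, with $\ell=s^2-1$,
$$
\ell^2\rho=\frac{96\varepsilon\nu\ell}{\ell-3}-\frac{2n}{3}\left[6+14\varepsilon-4\nu+\frac{120\varepsilon-8\nu+2n/3}{\ell}+\frac{432\varepsilon}{\ell(\ell-3)}\right]. \tag{9}
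$$
Setting $\tau_j=G(s_j)+\eta_j$, we obtain $\eta_{j-1}=[\rho(s_j)+G(-s_j)\eta_j]/\tau_j$, and so
$$
\eta_1=\sum_{j\ge2}\frac{\rho(s_j)}{\tau_j}\prod_{2\le i<j}\frac{G(-s_i)}{\tau_i}. \tag{10}
$$

We construct $\eta_j$ by iterating downwards from $\eta_J=0$ and letting $J\to\infty$. In the domains used below, the denominators stay away from zero and the steps have Lipschitz constants $1+O(j^{-2})$. Hence the limit exists, is $O(j^{-5})$, and is analytic in $z$ and $\varepsilon$.

Put $w=z+3$, $Z=z-1.6$ and
$$
\sigma=0.02-0.03\varepsilon^2-0.06Z,\qquad N=n-3w^2\sigma,\qquad \Xi=\frac{N}{3w^2}+\frac{w\eta_1}{2}.
$$
The choice of $\sigma$ makes $N$ small near the root. Using $\tau_0\tau_1=b(z)\tau_1-c(z+2)$, we can write (7) as
$$
F\equiv\frac{zw(z-2)\,\tau_0\tau_1}{(z+2)(z^2+2z+4)}=F_0-U\Xi=0, \tag{11}
$$
where
$$
U=\frac{4z^2(2-z)}{z^2+2z+4}-\frac{4\varepsilon z}{(z+2)(z+4)},
$$
$$
F_0=z^2(z-2)(z^2-2)+\frac{\varepsilon zP_1+\varepsilon^2P_2}{(z+2)(z+4)(z^2+2z+4)}+\frac{\varepsilon^3z}{(z+2)(z+4)}-U\sigma,
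$$
$$
P_1=3z^6+14z^5+36z^4+96z^3+48z^2-160z-128,
$$
$$
P_2=3z^5+10z^4+34z^3+68z^2+152z+96 .
$$
The Taylor coefficients of $F_0=\sum a_k(\varepsilon)Z^k$ are listed in the Appendix.

### 4.2 An approximate root

For $0.15\le\varepsilon\le1$, let $t=(\varepsilon-0.6)/0.4$ and
$$
q_1=0.062+0.0373t-0.0633t^2+0.024t^3-0.0033t^4,
$$
$$
q_0=0.5446+0.5377t+0.031t^2-0.0257t^3+0.0081t^4 .
$$
Let $z_0=x_0+iy_0$, with $y_0>0$, be the root of $Z^2+q_1Z+q_0$. A subscript $0$ on $\zeta,\nu,n,N,p,m,\Lambda$ means evaluation along $z_0$.

Let $C$ be the quotient of $\sum_{k\le7}a_kZ^k$ by this quadratic, and put $R=F_0-(Z^2+q_1Z+q_0)C$. For $z=z_0+\Delta$, equation (11) becomes
$$
\Delta=\frac{E}{2iy_0+\Delta},\qquad E=\frac{U\Xi-R}{C}. \tag{12}
$$

We write $\dot f=y_0f'$. The notation $f\prec[a,b]$ means $|f|\le a$ and $|\dot f|\le b$. Such bounds multiply by the Leibniz rule.

The following table bounds explicit functions on four intervals. In the second block, $\Delta$ is any function obeying the first row of that block, and $\omega=\frac12(z+z_0)(\zeta+\zeta_0)$.

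| $\varepsilon$ | 0.15–0.3 | 0.3–0.5 | 0.5–0.8 | 0.8–1 |
|---|---|---|---|---|
| $y_0$ | .161–.415 | .414–.642 | .641–.905 | .904–1.047 |
| $\lvert\dot z_0\rvert\le$ | .56 | .65 | .70 | .70 |
| $\nu_0\prec$ | [.49, .59] | [.59, .57] | [.67, .53] | [.71, .46] |
| $n_0\prec$ | [1.8, 2.45] | [2.7, 3.15] | [3.75, 3.65] | [4.35, 3.8] |
| $N_0\prec$ | [.38, .7] | [.32, .9] | [.2, .9] | [.21, .9] |
| $y_0\Lambda_0\ge$ | **.29** | **.139** | **.117** | **.173** |
| | | | | |
| $\Delta\prec$ | [.008, .08] | [.003, .03] | [.003, .025] | [.003, .028] |
| $\omega\prec$ | [2.55, 4] | [3.6, 4.7] | [5.21, 5.9] | [6.28, 6.5] |
| $\lvert\omega/(2iy_0+\Delta)\rvert\le$ | 5.4 | 3.1 | 2.9 | 3.02 |
| $\lvert1+5\varepsilon-\nu-\nu_0\rvert\le$ | 2.5 | 3.85 | 5.66 | 6.82 |
| $U\prec$ | [.58, .85] | [.8, 1.2] | [1.13, 1.63] | [1.36, 1.9] |
| $\lvert C\rvert\ge$ | 7.15 | 7.2 | 7.5 | 8.85 |
| $\lvert\dot C\rvert\le$ | 9 | 10 | 11.4 | 13.1 |
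| $R\prec$ | [.0092, .046] | [.0011, .009] | [.0032, .035] | [.009, .11] |

On all four intervals we also have $\operatorname{Re}z\ge1.56$, $r>0$, $|\dot z|\le0.73$ and
$$
w/2\prec[2.35,\,0.365],\qquad (3w^2)^{-1}\prec[0.0158,\,0.0051],\qquad \partial_z(3w^2\sigma)\prec[5.8,\,4.6].
$$

### 4.3 The exact root for $\varepsilon\ge0.15$

The identities
$$
\nu-\nu_0=-\omega\Delta,\qquad n-n_0=(\nu-\nu_0)(1+5\varepsilon-\nu-\nu_0)
$$
give the first three rows of the next table. In particular, $\nu\prec[0.73,0.83]$ and $n\prec[4.5,5.3]$ throughout.

To estimate (10), put $S_j=1.56+2j$. For $j\ge2$,
$$
|\ell_j|\ge S_j^2-1,\qquad |\dot\ell_j/\ell_j|\le1.51/S_j,\qquad G(\pm s_j)-\ell_j\prec[1.73,\,2.8].
$$
By (9), $\ell_j^2\rho(s_j)\prec[B,B_1]$, where
$$
[B,B_1]=[106.8,3.3]\,\varepsilon\nu+\tfrac23n\left(6+[18.56,1.41]\,\varepsilon+[4.27,0.073]\,\nu+[0.023,0.007]\,n\right)
$$
and each symbol on the right is replaced by its pair of bounds.

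Downward induction gives $\eta_j\prec[0.002,0.01]$ for $j\ge2$. Consequently $|\tau_j|\ge|\ell_j|-1.75$ and $|G(-s_j)|\le|\ell_j|+1.75$. The dotted derivatives of $\tau_j$ and $G(-s_j)$ are at most $2.2/S_j$ times $|\tau_j|$ and $|\ell_j|+1.75$, respectively.

The terms of (10) are thus majorised by $10^{-5}B$ times $3.97,\ 0.656,\ 0.166,\ 0.054,\dots$, and this sequence sums to less than $4.9$. Differentiating the factors other than $\ell_j^2\rho$ multiplies these majorants by at most $0.94,\ 1.49,\ 1.92,\ 2.29,\dots$, with weighted mean below $1.1$. Hence
$$
\eta_1\prec4.9\cdot10^{-5}\,[B,\ B_1+1.1B].
$$
Also $|\tau_1|>7$, so the criterion (7) applies. The remaining rows follow by the Leibniz rule.

| $\varepsilon$ | 0.15–0.3 | 0.3–0.5 | 0.5–0.8 | 0.8–1 |
|---|---|---|---|---|
| $\nu$ | [.511, .826] | [.601, .693] | [.686, .678] | [.729, .656] |
| $n$ | [1.86, 3.12] | [2.75, 3.68] | [3.84, 4.58] | [4.48, 5.26] |
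| $N$ | [.48, 1.87] | [.38, 1.61] | [.306, 1.99] | [.356, 2.53] |
| $[B,B_1]$ | [34, 94] | [66, 153] | [120, 253] | [161, 323] |
| $\Xi$ | [.0116, .048] | [.0137, .055] | [.0187, .08] | [.0242, .103] |
| $E$ | [.0023, .0147] | [.0017, .0122] | [.00325, .0258] | [.00475, .0405] |
| $E/(2iy_0+\Delta)$ | [.0074, .076] | [.0021, .019] | [.00255, .0231] | [.00264, .0246] |
| $\mu-\mu_0$ at the root | [.0125, .16] | [.0053, .057] | [.0095, .101] | [.0144, .151] |

By the seventh row, the right-hand side of (12) maps the admissible set of Lipschitz functions $\Delta$ into itself. That set is convex and compact in the uniform norm, and the map is continuous. Schauder's theorem gives a solution on each interval. By B it yields a complex eigenvalue, and by A it is the unique analytic branch. The last row follows from $\mu-\mu_0=-\omega E/(2iy_0+\Delta)$.

Subtracting the expressions (8) for the two branches, we get
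$$
y_0|\Lambda-\Lambda_0|\le\sqrt{1+\frac{m^2}{4p^2}}\;|\dot\mu-\dot\mu_0|+y_0\left(\left|\frac{p_0'}{2p_0}-\frac1{2-\varepsilon}\right|+\frac{mp_0'}{2pp_0}\right)|\mu-\mu_0| .
$$
The two coefficients are below $1.03$ and $0.7$. On the four intervals the right-hand side is therefore less than
$$0.18,\qquad 0.07,\qquad 0.111,\qquad 0.166 .$$
These numbers are smaller than the bold entries of the first table. This proves (8) for $\varepsilon\ge0.15$.

### 4.4 The neighbourhood of the collision

Consider $0.11\le\varepsilon\le0.15$ and the box $1.6\le x\le1.71$, $|y|\le0.17$. There $|\zeta|\le0.6$, $0.32\le r\le0.54$ and $|\nu|\le0.56$. It follows that
$$
|n|\le1.75,\qquad |n_z|\le6,\qquad |n_{zz}|\le30,\qquad |n_\varepsilon|\le19.1 .
$$

Now let $z$ move up to $0.25$ from the box, or let $\varepsilon$ move up to $0.15$ into the complex plane. Then $|\nu|\le1.33$. The majorant of (10) gives $|\eta_1|\le6.3\cdot10^{-5}\cdot67$ in the first case and $|\eta_1|\le4.9\cdot10^{-5}\cdot105$ in the second. In both cases $|w\eta_1/2|\le0.013$. Cauchy's estimates then show that, in the box,
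$$
|\Xi|\le0.075,\qquad |\Xi_z|\le0.22,\qquad |\Xi_{zz}|\le1,\qquad |\Xi_\varepsilon|\le0.4 .
$$
The corresponding bounds for $U$ are $0.58$, $1.1$, $1.75$ and $0.33$. Hence
$$
|(U\Xi)_z|\le0.22,\qquad |(U\Xi)_{zz}|\le1.2,\qquad |(U\Xi)_\varepsilon|\le0.26 .
$$

At $\varepsilon=0.11$ we have $F_0(1.655)<-0.06$ and $F_0(1.9)>0.5$, while $|U\Xi|<0.05$ at both points. So there is a real eigenvalue below the continuum, and $\varepsilon_c\ge0.11$ by section 2.2.

At $\varepsilon=0.15$ the complex root lies inside the box. We follow it as $\varepsilon$ decreases, using square brackets for divided differences in $z$.

Since $F(z)=F(z^*)=0$, we have $F[z,z^*]=0$. But $F_0[z,z^*]<-0.35$ on the side $x=1.6$, and $F_0[z,z^*]>0.34$ on the side $x=1.71$. The root therefore cannot reach either side.

Its velocity is
$$
z'=\frac{iF_\varepsilon}{2y\,F[z,z,z^*]} .
$$
The coefficients $a_k$ give
$$
5.3\le\operatorname{Re}F_0[z,z,z^*]\le10.2,\qquad 10.8y\le\operatorname{Im}F_0[z,z,z^*]\le13.9y,
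$$
$$
\operatorname{Re}\partial_\varepsilon F_0\ge5.15,\qquad 0\le\operatorname{Im}\partial_\varepsilon F_0\le16.8y .
$$
The term $U\Xi$ changes $\arg z'$ by less than $0.165$. Thus $-0.62<\arg z'-\pi/2<0.545$, so that
$$
y'>0,\qquad x'\ge-0.61\,y' .
$$
The root consequently stays in the box for all $\varepsilon\in(\varepsilon_c,0.15]$. Moreover $y\to0$ as $\varepsilon\to\varepsilon_c$, because there is no complex eigenvalue at $\varepsilon_c$.

Finally,
$$
\frac{\Lambda}{m}=y'\left[\frac1y-\frac yr-\frac{y(x^2+r)}p\right]+x'\left[\frac1x+\frac xr+\frac{x(r-y^2)}p\right]+\frac1{2r}+\frac{1+r}{2p}+\frac1{2-\varepsilon}.
$$
Use $p\ge0.85-r^2$ and $x/r\le5$. The first bracket exceeds $4.2$, and the second lies between $0$ and $6.5$. Since $0.61\cdot6.5<4.2$, inequality (8) holds here too.

### 4.5 The stability chart

We have shown that $\gamma_c$ increases, with positive derivative, from $0$ at $\varepsilon_c$ to a limit $\gamma_*$ at $\varepsilon=1$. At that end point $p_0=2.669$, $m_0=0.617$ and $|\mu-\mu_0|\le0.0144$. By (3),
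$$0.367<\gamma_*<0.388 .$$

For $\gamma<\gamma_*$, the equation $\gamma_c(\varepsilon)=\gamma$ has a single solution, which increases with $\gamma$. The threshold is
$$
h_c=\sqrt{\gamma^2+\varepsilon^2/(2-\varepsilon)^2}.
$$
For $\gamma\ge\gamma_*$, condition (3) is never met.

At a threshold with $\gamma>0$, equation (2) gives $\partial_\Gamma\operatorname{Re}\lambda=-|\lambda|^2/(|\lambda|^2+\Gamma^2)<0$. At fixed $\gamma$ we therefore have $\partial_\varepsilon\operatorname{Re}\lambda=-\gamma_c'\,\partial_\gamma\operatorname{Re}\lambda>0$. This completes the proof of C.

## 5 Conclusions

The parametrically driven soliton loses its stability at most once as the driving strength is raised. This proves, for every damping, that the restabilisation in the long-wavelength system of [6] has no counterpart in equation (1). The third discrete mode proposed in that work is excluded by (4).

The explicit branch $z_0$ gives $\gamma_c\approx0.350$ at the value of $H$ corresponding to $(\gamma,h)=(0.35,0.75)$, a Hopf point computed in [2]. At $H=1$ it gives $\gamma_c\approx0.378$. The soliton thus has an instability window for all $\gamma\le0.367$, including values above the limit $0.356$ quoted in [2].

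The same branch suggests why the long-wavelength reduction fails. Near $H=1$ one decay rate is close to $0.08+1.1i$, so the unstable mode radiates at a wavenumber comparable to the inverse width of the soliton.

Our results are spectral. They do not determine the direction of the Hopf bifurcation or the attractors beyond it.

## Appendix: Data for section 4

Entries below are rounded and are good to one unit in the last digit. The Taylor coefficients $a_k$ are cubic polynomials in $\varepsilon$:

| $k$ | $1$ | $\varepsilon$ | $\varepsilon^2$ | $\varepsilon^3$ |
|---|---|---|---|---|
| 0 | −0.58183 | 4.60203 | 3.82196 | 0.06984 |
| 1 | −2.51986 | 14.31332 | 0.74737 | 0.01178 |
| 2 | 4.61095 | 9.70217 | 0.28951 | −0.00884 |
| 3 | 10.75071 | 1.77833 | −0.00184 | 0.00345 |
| 4 | 6.00465 | 0.20420 | −0.02124 | −0.00114 |
| 5 | 1.00257 | −0.00188 | 0.01138 | 0.00035 |
| 6 | −0.00185 | −0.01638 | −0.00420 | −0.00010 |
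| 7 | 0.00072 | 0.00821 | 0.00122 | 0.00003 |
| 8 | −0.00019 | −0.00255 | −0.00027 | −0.00001 |
| 9 | 0.00003 | 0.00048 | 0.00004 | 0.00000 |

Partial fractions at the poles $z=-2,\,-4,\,-1\pm i\sqrt3$ give $|a_k|,|a_k'|\le40\cdot3.12^{-k}$ for $k\ge10$.

Write $C=\sum_{k\le5}c_kZ^k$ and $R=R_0+R_1Z+\sum_{k\ge8}a_kZ^k$. Here $|c_3-1.003|<0.002$, $|c_4|<0.024$ and $|c_5|<0.011$. On the four intervals, the series in $R$ is bounded by $[10^{-5},10^{-4}]$, $[0.0002,0.002]$, $[0.0019,0.015]$ and $[0.0066,0.046]$.

Along $z_0$ we have $y_0\Lambda_0=\Pi_1/\Pi_2$, where
$$
\Pi_1=(2-\varepsilon)\left[p_0(m_0^2)'-m_0^2p_0'\right]+2m_0^2p_0,\qquad \Pi_2=2(2-\varepsilon)\,p_0\,m_0/y_0 .
$$
All the following quantities are polynomials in $t\in[-9/8,1]$. We list the coefficients of $1,t,t^2,\dots$; the later ones are too small to affect the tables.

| quantity | coefficients |
|---|---|
| $c_0$ | 6.556, .327, .466, −.139, .024, −.016, .004, −.001 |
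| $c_1$ | 10.895, −.057, .348, −.117, .016, −.003, .001 |
| $c_2$ | 6.064, .046, .065, −.024, .003 |
| $10^3R_0$ | −.2, 1.9, −1.3, −11.9, 2.6, 9.5, −1.5, .6, −.4, .2 |
| $10^3R_1$ | −.4, −3.3, .2, 13.8, .8, −12.5, 1.6, −1.2, .5, −.1 |
| $y_0^2$ | .5436, .5365, .0326, −.0253, .0068, .0008, −.0002 |
| $p_0$ | 1.6712, .9396, .0762, −.0217, .0017, .0018, .0006 |
| $m_0/y_0$ | .8129, −.3157, .1252, −.0349, .0054, −.0041, .0011, −.0002 |
| $m_0^2$ | .3593, .0755, −.0890, .0554, −.0203, −.0003, .0001, .0001 |
| $\operatorname{Re}n_0$ | 1.627, −.091, −.353, .155, −.074, .015, .006, .001 |
| $\operatorname{Im}n_0/y_0$ | −3.461, −.705, .387, −.250, .101, −.005, .008, −.003, .001 |
| $\operatorname{Re}N_0$ | .059, −.136, −.038, .148, −.074, .012, .007, .001 |
| $\operatorname{Im}N_0/y_0$ | −.105, −.467, .613, −.283, .106, −.006, .008, −.003, .001 |
| $\Pi_1$ | .461, −.094, .993, −.306, −.163, .018, .007, −.001, −.001 |
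| $\Pi_2$ | 3.804, −.426, −.260, .070, −.031, −.013, .003, .001 |

The table in section 4.2 records the extrema of these expressions and their derivatives, rounded outwards. In its second block they are enlarged to allow for $\Delta$. For example, on the four intervals
$$
\Pi_1\ge1.16,\ 0.55,\ 0.458,\ 0.614,\qquad 0<\Pi_2\le3.95,\ 3.95,\ 3.9,\ 3.54,
$$
which gives the bold row.
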